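\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\dl}{d\log}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
\newcommand{\St}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\Df}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\Step}[1]{\par\smallskip\noindent{\it #1.} }
\title[Open complete intersections]{Optimal codimension bounds in Beilinson's Hodge and Tate conjectures for open complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Contents}
\begin{itemize}
\item[\S0] Introduction
\item[\S1] Logarithmic forms on open complete intersections
\item[\S2] Hodge theoretic implication of Lefschetz thimbles
\item[\S3] Extension of flat forms to the ambient space
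\item[\S4] Estimate of the codimension
\item[\S5] Beilinson's Hodge conjecture
\item[\S6] Beilinson's Tate conjecture
\item[] References
\end{itemize}

\section*{\S0. Introduction}

The work of Green [G] and Voisin [V] on the Noether--Lefschetz locus tells exactly how many parameters a surface in $\PP^3$ must give up to acquire a new Hodge class. Asakura and Saito [AS1] brought the infinitesimal method behind it to open complete intersections. They proved Beilinson's Hodge and Tate conjectures for the general member of any family whose codimension is bounded by a linear function of the degrees.

In this paper we replace their bound by one that grows like the $m$-th power of the degree, where $m$ is the dimension, and we show that it is optimal when one degree is large and a divisibility condition holds. For surfaces we prove the conjectures far beyond this bound.

For a smooth variety $U$ over $k$, the conjectures ([Be], [J, 8.5 and 8.6]) ask whether the following maps are surjective.
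\begin{itemize}
\item[(0-1)] (Hodge version) For $k=\CC$,
$$ch\colon CH^m(U,m)\otimes\QQ\to H^m(U,\QQ(m))\cap F^mH^m(U,\CC).$$
\item[(0-2)] (Tate version) For a number field $k$,
$$ch\colon CH^m(U,m)\otimes\QQ_\ell\to H^m_{et}(U_{\bar k},\QQ_\ell(m))^{\operatorname{Gal}(\bar k/k)}.$$
\end{itemize}
We call the elements of the targets Hodge classes and Tate classes.

Fix integers $2\le d_1\le\dots\le d_r$ and $1\le e_1\le\dots\le e_s$ with $r\ge1$ and $s\ge m:=n-r\ge2$. (For $s<m$ the targets below vanish, and for $m=1$ the conjectures are known.) Let $B$ be the space of tuples $(F_1,\dots,F_r,G_1,\dots,G_s)$ of forms of these degrees that define a simple normal crossing divisor on $\PP^n$. A tuple gives
$$X=\{F_1=\dots=F_r=0\},\quad Z_j=X\cap\{G_j=0\},\quad Z=\bigcup Z_j,\quad U=X\setminus Z.$$
The units $g_j=G_j^{e_s}/G_s^{e_j}$ give the {\it trivial symbols} $\{g_{j_1},\dots,g_{j_m}\}\in CH^m(U,m)$.

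A {\it family} is a morphism $S\to B$ from a smooth geometrically irreducible variety over $k\subset\CC$. Let $c(S)$ be the codimension in $B$ of the set of tuples whose $(X,Z_1,\dots,Z_s)$ is projectively equivalent to a fiber of the family. It is at most the invariant $c_S(\mathcal X,\mathcal Z)$ of [AS1] (cf.\ Rem.(2-1)). The phrase {\it almost all fibers} $U_x$ has the following meaning.
\begin{itemize}
\item In the Hodge version, $x$ avoids a countable union of proper analytic subsets of $S(\CC)$.
\item In the Tate version, a dominant quasi-finite $\pi\colon S\to\PP^N_k$ is given, and $x$ is a closed point such that $\pi(x)\in\PP^N(k)$ avoids a thin set. The complement of a thin set is dense in $\prod_v\PP^N(k_v)$ for any finite set of places $v$.
\end{itemize}

Put $a=d_r$ if $m=2$ and $a=\max(d_r,e_m)$ if $m\ge3$. Let $\fh$ be the Hilbert function of a hyperplane section of $X$, and define $\nu$ by
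$$\sum_t\fh(t)z^t=\frac{\prod_i(1-z^{d_i})}{(1-z)^n},\qquad \nu=\fh(a)-n-m+1 .$$

\St{Theorem(0-1)}{Assume $a\ge n2^{n+1}$.
\begin{itemize}
\item[(1)] If $c(S)<\nu$, the trivial symbols span the targets of (0-1) and (0-2) for almost all fibers. In particular both maps are surjective.
\item[(2)] If $e_1,\dots,e_m$ divide $a$, there is a family over $\QQ$ with $c(S)=\nu$ such that the trivial symbols span these targets for no fiber.
\end{itemize}}

Nothing is assumed about $s$ or about the size of the other degrees. For a hypersurface of degree $d\ge e_m$ we have $\nu=\binom{d+m}{m}-2m-1$. The components of the locus in $B$ where non-trivial Hodge classes occur are algebraic [BPS]. So they all have codimension at least $\nu$, and in case (2) this value is attained.

For surfaces the non-trivial classes can be shown to be algebraic in a much larger range.

\St{Theorem(0-2)}{Assume $m=2$ and $d_1\ge7$, and put $t=\lfloor(d_1-1)/3\rfloor$. If $c(S)<\binom{n+t}{n}$, then (0-1) and (0-2) are surjective for almost all fibers.}

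For surfaces of degree $d$ in $\PP^3$ this allows $c(S)\le d^3/162$. That is a fixed positive proportion of the dimension of the space of all such surfaces.

We compare these statements with earlier work.
\begin{itemize}
\item[$(i)$] The main theorem of [AS1] requires $c_S(\mathcal X,\mathcal Z)<\sum d_i-n$. In the Hodge version one may add $(m-1)\min\{d_i,e_j\}$ to the right hand side ([AS1, Th.(3-2)], [AS2]). The question of the optimal bound is raised in [AS2] and answered there for plane curves.
\item[$(ii)$] The closest result is [AS3], on the Hodge version for the complement of three plane sections in a surface in $\PP^3$. The optimal bound $\binom{d+2}2-5$ is obtained there for all $d\ge4$, and the conjecture is verified on the components that attain it. The family in Th.(0-1)(2) is modelled on those components. For families of projective hypersurfaces, asymptotically optimal bounds in Nori's connectivity theorem are due to Otwinowska [Ot].
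\item[$(iii)$] Chatzistamatiou [C2] proved the Hodge version for $H^2$ of rational varieties. The last step in the proof of Th.(0-2) adapts his argument.
\end{itemize}

We do not know whether the hypothesis $a\ge n2^{n+1}$ can always be dropped. For every $a\ge8$ the conclusion of Th.(0-1)(1) holds if $c(S)<\fh(\lfloor(a-1)/2\rfloor)$, a bound with the same order of growth (Th.(5-1)). For a hypersurface with at most $n+1$ hyperplane sections, a recent preprint on Hilbert functions removes the hypothesis (Rem.(4-1)). We claim no optimality when the divisibility in Th.(0-1)(2) fails.

As in [G], [V] and [Ot], we attach an ideal to a flat class and look for an element of low degree in it. The element is not found by means of the Jacobian ring. We move $X$ while keeping a very general hypersurface section fixed, and show that the class then stays flat in cohomology relative to that section. This is done in \S2, after preliminaries in \S1. In \S3 we deduce that the class is the restriction of a closed rational form on the ambient variety. The codimension is estimated in \S4. The Hodge versions of both theorems and the extremal family are treated in \S5, and the Tate versions in \S6.

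\section*{\S1. Logarithmic forms on open complete intersections}

In \S\S1--4 the ground field is $\CC$. Let $M$ be the intersection of some of the hypersurfaces of a tuple in $B$. Let $E=\sum E_j$ be cut out on $M$ by some of the others, whose equations we denote by $G_j$ and degrees by $e_j$. Put $E_J=\bigcap_{j\in J}E_j$, and let $\Res_J$ be the iterated residue along $E_J$. We use the following facts.
\begin{itemize}
\item[(1-1)] $H^j(M,\Omega^p_M(\log E)(t))=0$ if $t<0$ and $p+j<\dim M$ ([EV, 6.4]).
\item[(1-2)] Global logarithmic $p$-forms are closed and are identified with $F^pH^p$ of the complement ([D1]). A linear combination of products $\dl u_1\wedge\dots\wedge\dl u_p$ is logarithmic, and its class lies in a Hodge substructure of type $(p,p)$. So it vanishes if it is exact, or if its class has weight $<2p$.
\item[(1-3)] A hyperplane not containing $M$ cuts it in a scheme with isolated singularities ([FL, 7.5]).
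\end{itemize}

\St{Lemma(1-1)}{Let $M'\subset M$ be a hypersurface section of degree $b>t$ such that $E+M'$ has simple normal crossings. The restriction
$$H^0(M,\Omega^p_M(\log E)(t))\to H^0(M',\Omega^p_{M'}(\log E)(t))$$
is injective if $p\le\dim M'$ and bijective if $p<\dim M'$.}

\begin{proof}
The map of sheaves is onto, with kernel $\Omega^p_M(\log(E+M'))(t-b)$. Apply (1-1).
\end{proof}

\Df{Definition(1-1)} A form is {\it trivial} if it is a linear combination of products of the forms $\dl(G_i^{e_j}/G_j^{e_i})$. Let $q=\dim M$. For $\xi\in H^q(M\setminus E)$ and $|I|=q$, the residue $\Res_I\xi$ is a function on the finite set $E_I$. We call $\xi$ {\it balanced} if all these functions are constant.

\St{Lemma(1-2)}{A class is balanced if and only if it is trivial modulo $W_{2q-1}$.}

\begin{proof}
Trivial classes are balanced, and $W_{2q-1}$ is the common kernel of the $\Res_I$. Suppose $\xi$ has constant residues $\rho_I$, regarded as alternating in $I$. For $|J|=q-1$ the residue theorem on the curve $E_J$ gives $\sum_je_j\rho_{jJ}=0$. Thus $\sum_I\rho_I\bigwedge_{i\in I}\dl G_i$ is killed by the contraction $\dl G_j\mapsto e_j$. It is therefore a trivial form, and it has the same residues as $\xi$.
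\end{proof}

\St{Lemma(1-3)}{Let $\dim M=p+1\ge2$, let $w\ne0$ be a linear form on $M$, and let $\eta\in H^0(\Omega^p_M(\log E)(1))$. Assume that $\eta/w$ is closed, and that $\Res_J\eta=0$ for every curve $E_J$ on which $w$ vanishes identically. Then $\eta/w$ is a linear combination of the forms $\epsilon_J=\bigwedge_{j\in J}\dl(G_j/w^{e_j})$, $|J|=p$.}

\begin{proof}
On the other curves $E_J$ the function $\Res_J(\eta/w)$ is closed, hence constant. The section $w\epsilon_J$ of $\Omega^p_M(\log E)(1)$ has residue $w$ on $E_J$ and $0$ on the remaining curves. After subtracting a combination of these, we may assume that $\eta$ has no residue on any curve. For a stratum $N$ of dimension $q\ge2$ we have $H^0(\Omega_N^{q-1}(1))=0$, by Bott's formula on the linear span of $N$ and Lem.(1-1). Descending induction on $|J|$ now gives $\Res_J\eta=0$ for all $J$, including $J=\emptyset$.
\end{proof}

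\section*{\S2. Hodge theoretic implication of Lefschetz thimbles}

We let only one equation move. In \S\S2--4 the notation is as follows.
\begin{itemize}
\item[(2-1)] $Y\subset\PP^n$ is a complete intersection of dimension $m+1\ge3$, defined by equations of degree $\ge2$. Its coordinate ring is $R$, and $h(t)=\dim R_t$. The divisor $D=\sum D_j\ne0$ is cut out on $Y$ by fixed forms $G_j$. A smooth irreducible variety $T$ is given with a morphism $x\mapsto F_x\in R_a$. For each $x$, all these equations (with a suitable lift of $F_x$) define a simple normal crossing divisor on $\PP^n$.
\end{itemize}
Write $F=F_x$, $X=\{F=0\}\subset Y$, $Z=X\cap D$ and $U=X\setminus Z$. Let $V\subset R_a$ be the image of the tangent space of $T$ at a general point $x$, and let $c$ be its codimension. Let $H\subset H^m(U,\QQ)$ be the space of invariants of $\pi_1(T)$. By the theorem of the fixed part ([SZ], [Sa]) it is a constant mixed Hodge substructure. So an element $\omega\in F^mH$ is a flat family of logarithmic $m$-forms. It depends algebraically on $x$, because the Gauss--Manin connection is regular.

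\Df{Remark(2-1)} For a family $S$, let $\tilde S$ consist of the triples formed by $x\in S$, $g\in GL_{n+1}$ and a tuple in $B$ defining the $g$-translate of the fiber over $x$. It is open in a vector bundle over $S\times GL_{n+1}$, and $\tilde S\to B$ has generic corank $c(S)$. The image of the differential of this map contains the part of the Jacobian ideal lying in $A_1(0)$, in the notation of [AS1]. Hence $c(S)\le c_S(\mathcal X,\mathcal Z)$ by [AS1, Th.(I)(2)]. Now single out one $F_i$, and let $T$ be a component of a general fiber of the map on $\tilde S$ that records all other equations. This gives (2-1) with $c\le c(S)$, and $H$ contains the invariants of $\pi_1(S)$.

\Df{Definition(2-1)} For $\omega\in F^mH$, let $\fa_t(\omega)$ be the space of those $Q\in R_t$ for which $Q\omega$ is the restriction of some $\eta\in H^0(Y,\Omega^m_Y(\log D)(t))$.

\medskip
Everything else in the paper rests on the next statement.

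\St{Theorem(2-1)}{If $0\le t\le a-5$ and $x$ is general, then $\bigcap_{\omega\in F^mH}\fa_t(\omega)$ has codimension at most $c$ in $R_t$.}

Put $b=a-t\ge5$ and fix $x$. For $L\in R_b$ and a stratum $M$ of $D+X$ (including $Y$), let $M_L=M\cap\{L=0\}$. A superscript $\circ$ means that all smaller strata are removed. Let $\mathcal B_M\subset R_b$ be the set of $L$ transversal to every stratum contained in $M$. The group $\Gamma=\pi_1(\mathcal B_Y,L)$ acts on
$$\mathbb H=H^{m+1}(Y^\circ,Y_L^\circ;\QQ)$$
and on the vanishing cohomology $\mathbb V\subset H^m(Y_L,\QQ)$.

By [D2, 2.5] the smallest $p$ with $\mathbb V^{p,m-p}\ne0$ is at most $\lceil(m-3)/5\rceil$. So the level $\max|p-q|$ of $\mathbb V$ is at least $2$. The group $\Gamma$ acts absolutely irreducibly on $\mathbb V$. Its image is infinite, since otherwise the Hodge decomposition would be flat. By [D3, 4.4.1] the image is then Zariski dense in the orthogonal or symplectic group. Hence every subgroup of finite index acts absolutely irreducibly on $\mathbb V$.

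\St{Lemma(2-1)}{The coboundary map embeds $\mathbb V$ in $\mathbb H$. Every non-zero subspace of $\mathbb H$ that is stable under a subgroup of finite index of $\Gamma$ contains $\mathbb V$.}

\begin{proof}
Let $M$ be a connected stratum of dimension $q$. The Lefschetz theorem gives $H_i(M,M_L)=0$ for $i<q$, and likewise on all smaller strata. So the residue spectral sequence yields an exact sequence
$$\bigoplus_NH_{q-1}(N^\circ,N^\circ_L)\xrightarrow{\ \rm tube\ }H_q(M^\circ,M^\circ_L)\to H_q(M,M_L)\to0,$$
where $N$ runs over the strata of codimension one in $M$. For $M=Y$ this shows $\mathbb V\subset H^{m+1}(Y,Y_L)\subset\mathbb H$.

Consider forms whose only failure of transversality on $M$ is one node in $M^\circ$. By a {\it thimble of $M$} we mean the Lefschetz thimble of such a node, transported to $L$ along any path in $\mathcal B_M$. The thimble of a point is the point itself. The discriminant of $M$ is irreducible, so the thimbles of $M$ are conjugate up to sign.

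We claim that they span $H_q(M^\circ,M_L^\circ)$. They span $H_q(M,M_L)$ by classical Lefschetz theory [L]. Their span is stable under $\pi_1(\mathcal B_M)$, which maps onto $\pi_1(\mathcal B_N)$. By induction on $q$ it is enough to show, for each $N$, that this span contains the tube over one thimble of $N$.

By Bertini's theorem there is a form that has a node on both $M$ and $N$ at a given point of $N^\circ$ and is transversal elsewhere. In suitable local coordinates with $N=\{y_1=0\}$, its small deformations include
$$(y_1-u)^2+y_2^2+\dots+y_q^2=\varepsilon .$$
For $\varepsilon>0$ and purely imaginary $u$ these lie in $\mathcal B_M$. Let $\Delta_u$ be the ball on which $y_1-u,y_2,\dots,y_q$ are real and the left hand side is at most $\varepsilon$. For $u\neq0$ it misses $N$ and is a thimble of $M$. As $u$ runs from $-i\delta$ to $i\delta$, the balls sweep out a chain that meets $N$ transversally in a thimble of $N$. So $\Delta_{i\delta}-\Delta_{-i\delta}$ is the tube over that thimble. This proves the claim.

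A non-zero $\xi\in\mathbb H$ thus has $\xi(\Delta)\ne0$ for some thimble $\Delta$ of $Y$. By the Picard--Lefschetz formula, the corresponding monodromy changes $\xi$ by $\pm\xi(\Delta)$ times the class in $\mathbb V$ of the vanishing cycle $\partial\Delta$. Hence $\mathbb V$ is the only simple $\Gamma$-submodule of $\mathbb H$.

Finally let $\Gamma'\subset\Gamma$ be normal of finite index, and let $K_1\subset\mathbb H$ be a simple $\Gamma'$-submodule. The sum of its $\Gamma$-translates is semisimple over $\Gamma'$, hence over $\Gamma$. It therefore equals $\mathbb V$, and so $K_1=\mathbb V$.
\end{proof}

The idea of the next lemma goes back to Deligne [D4, \S7].

\St{Lemma(2-2)}{Let $L$ lie outside a certain meagre subset of $\mathcal B_Y$. Then for every smooth curve $C$, every morphism of mixed Hodge structures $H_1(C,\QQ)\otimes H(-1)\to\mathbb H$ is zero.}

\begin{proof}
By Andr\'e's theorem [An], outside a meagre set the connected algebraic monodromy group of the variation $\mathbb H\oplus H$ on $\mathcal B_Y$ lies in the Mumford--Tate group. Mixed Hodge substructures of tensor constructions are then stable under a subgroup of finite index of $\Gamma$.

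By Lem.(2-1) a non-zero image would contain $\mathbb V$. By semisimplicity we would get a non-zero morphism $\mathbb V\otimes H'\to N$, where $H'$ and $N$ are weight graded pieces of $H(-1)^\vee$ and $H_1(C)$. Its kernel is stable under a subgroup of finite index, so it has the form $\mathbb V\otimes H''$. Then $N$ contains $\mathbb V\otimes(H'/H'')$, which has level at least $2$. But $N$ has level at most $1$.
\end{proof}

\begin{proof}[Proof of Th.(2-1)]
The pairs $(x,L)$ such that the map $x\mapsto F_x\bmod L$ has the largest possible rank at $x$ form a dense open set. For general $x$ we can thus choose such an $L$ which also satisfies Lem.(2-2). The space of $Q\in R_t$ with $LQ\in V$ has codimension at most $c$. We show that every such $Q\neq0$ lies in every $\fa_t(\omega)$.

Choose a smooth connected curve $C\subset T$ through $x$ along which $F\bmod L$ is constant, with a local parameter $\tau$ such that $\dot F=LQ$ at $x$. As $X$ moves along $C$, the groups $\mathbb H$ form an admissible variation. Since $Y\setminus D$ and $Y_L^\circ$ are affine, the residue along $X$ gives an exact sequence
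$$0\to\mathbb K\to\mathbb H\to H^m(U,\QQ)(-1)\to0 .$$
Here $\mathbb K$ is the image of $H^{m+1}(Y\setminus D,Y_L^\circ)$. It is constant, because $Y_L^\circ$ does not move. The connecting map $H(-1)\to H^1(C)\otimes\mathbb K$ is a morphism of mixed Hodge structures ([SZ], [Sa]), so it vanishes by Lem.(2-2). By strictness, $\omega$ lifts to a flat section $\tilde\omega$ of $F^{m+1}\mathbb H$.

Let $\mathbb D\subset C$ be a small disc around $x$ and let $\mathcal X\subset Y\times\mathbb D$ be the family. We have
$$Gr_F^p\mathbb H=H^{m+1-p}\big(\Omega_Y^p(\log(D+X+Y_L))(-Y_L)\big).$$
The image of $\nabla\tilde\omega$ in $Gr^m_F$ is the obstruction to lifting $\tilde\omega$ to an absolute form, and it is zero. So there is an $(m+1)$-form $\tilde\omega+d\tau\wedge\sigma$ on $Y\times\mathbb D$ that is logarithmic along $D\times\mathbb D+\mathcal X$ and pulls back to zero on $Y_L\times\mathbb D$.

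Write it locally as $\dl F_\tau\wedge\Omega_1+\Omega_2$, with $\Omega_1,\Omega_2$ logarithmic along $D\times\mathbb D$. At $\tau=0$ this gives
$$F\sigma=LQ\,\omega_1+F\sigma_1,\qquad \omega_1\in\Omega_Y^m(\log D),\quad\omega_1|_X=\omega,\quad\sigma_1\in\Omega^m_Y(\log(D+X)).$$
Thus $F\sigma$ is a global section of $\Omega^m_Y(\log D)(a)$ that restricts to $LQ\omega$. Modulo $L$, the local forms $\sigma_1$ glue to a section of $\Omega^m_Y(\log(D+X))\otimes\mathcal O_{Y_L}$ whose pull-back to $Y_L$ is zero. It comes from $H^0(\Omega^{m-1}_{Y_L}(\log(D+X))(-b))$, which vanishes by (1-1). Hence $F\sigma=L\eta$, and $\eta|_X=Q\omega$.
\end{proof}

\section*{\S3. Extension of flat forms to the ambient space}

Fix $0\ne\omega\in F^mH$. Let $t_0$ be the least integer such that $\fa_{t_0}(\omega)\ne0$ for general $x$, and assume $2t_0<a$. Choose $0\neq Q\in\fa_{t_0}(\omega)$, write $Q\omega=\eta|_X$, and put $\alpha=\eta/Q$.

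\St{Theorem(3-1)}{\begin{itemize}
\item[(1)] If $t<a-t_0$, then $\fa_t(\omega)=QR_{t-t_0}$. Every non-zero element of this space gives the same rational form $\alpha$.
\item[(2)] If $h(a-t_0-1)\ge c+2h(t_0)$, then $\alpha$ is closed for general $x$.
\end{itemize}}

First we show (1). If $Q'\omega=\eta'|_X$ with $\deg Q'=t$, then $Q\eta'-Q'\eta$ restricts to zero on $X$. It vanishes by Lem.(1-1). The ring $R$ is factorial since $\dim Y\ge3$. By minimality no prime factor of $Q$ divides $\eta$. So $Q$ divides $Q'$.

\medskip
For (2), and again in \S4, we need two formulas. By (1) the line $\CC Q$ is determined by $x$. Let $T'$ be the fiber of $x\mapsto\CC Q$ near a general point. Let $V'\subset V$ be the image of its tangent space, so that $\dim V/V'\le h(t_0)-1$. We keep $Q$ constant on $T'$.

Take a disc in $T'$ with parameter $\tau$, and let $(\mathcal X,\mathcal Z)$ be the family over it. Being flat, $\omega$ lifts to $\Omega\in H^0(\Omega^m_{\mathcal X}(\log\mathcal Z))$. Then $d\Omega=d\tau\wedge\omega'$, where $\omega'$ is a logarithmic form representing $\nabla\omega$. So $d\Omega=0$. Regard $\alpha_\tau$ as a form without $d\tau$ on the product of $Y$ and the disc, and let $\tilde\alpha$ be its pull-back to $\mathcal X$. Then
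$$\Omega=\tilde\alpha+d\tau\wedge\chi,\qquad Q\chi\in H^0(X,\Omega^{m-1}_X(\log Z)(t_0)).$$
Put $\kappa=Q^2d\alpha\in H^0(\Omega_Y^{m+1}(\log D)(2t_0))$, and write $\kappa=dF\wedge\mu$ along $X$. Since $dF=-\dot F\,d\tau$ on $\mathcal X$, the equation $d\Omega=0$ reads
\begin{equation}\tag{3-1}\dot\alpha|_X-\dot F\mu/Q^2=d\chi .\end{equation}
Let $\partial$ be a local vector field on $Y$ that is tangent to $D$ and has $\partial F=1$. Contracting $\Omega$ with $\partial_\tau-\dot F\partial$ shows that
\begin{equation}\tag{3-2}\chi-\dot F\,(\iota_\partial\alpha)|_X\in\Omega^{m-1}_X(\log Z).\end{equation}

\begin{proof}[Proof of Th.(3-1)(2)]
Fix a linear form $\ell\neq0$ and let $\mathcal A=\{A\in R_{a-t_0-1}\mid Q\ell A\in V'\}$. The hypothesis gives $\dim\mathcal A>h(t_0)$. Move in a direction with $\dot F=Q\ell A$. By (3-2) the form $\chi$ is logarithmic along $Z$, hence closed. So (3-1) becomes $\dot\eta|_X=\ell A\mu$. By Lem.(1-1), $\dot\eta=:\eta_A$ depends only on $A$, and linearly so.

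Suppose $\mu\ne0$, so that $A\mapsto\eta_A$ is injective. The section $A\eta_{A'}-A'\eta_A$ has degree $a-1$ and restricts to zero on $X$, so it vanishes. Hence all $\eta_A$ are multiples, by elements of $R$, of one section $\eta_0$ that vanishes on no divisor. By (1-1) the degree of $\eta_0$ is non-negative. This gives $\dim\mathcal A\le h(t_0)$, a contradiction.

Thus $\mu=0$ everywhere on $T'$, and all $\eta_A$ vanish. If $\kappa\ne0$, then near a general point of $T'$ we have $\kappa=F^j\kappa_1$ with $j\ge1$ and $F\nmid\kappa_1$. Differentiate in a direction with $\dot F=Q\ell A\ne0$. Since $\dot\kappa=0$, we get $F\mid Q\ell A\kappa_1$. This is impossible, as $F$ is prime and $Q,\ell,A$ have smaller degree.
\end{proof}

We return for a moment to the notation of \S0. Let $H_S$ be the space of invariants of $\pi_1(S(\CC))$ in $H^m(U,\QQ)$, and let $D_{\PP}=\{G_1\cdots G_s=0\}\subset\PP^n$.

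\St{Theorem(3-2)}{Let $d_1\ge7$, $t=\lfloor(d_1-1)/3\rfloor$ and $c(S)<\binom{n+t}n$. At every point of a dense open subset of $\tilde S$ there is a form $Q\ne0$ of degree $t$ with the following property: each $\omega\in F^mH_S$ is the restriction of a closed form in $Q^{-1}H^0(\PP^n,\Omega^m(\log D_{\PP})(t))$.}

\begin{proof}
Apply Rem.(2-1) to $F_1$, so that $h(i)=\binom{n+i}n$ for $i<d_1$. Th.(2-1) gives $Q\ne0$ in all $\fa_t(\omega)$. Since $n\ge3$ and $t\ge2$, we have
$$c+2h(t_0)\le3h(t)\le h(2t)\le h(d_1-t_0-1).$$
By Th.(3-1), $\omega$ is the restriction of a closed form $\eta/Q$ on $Y$. By Lem.(1-1), $\eta$ extends to $\PP^n$. The section $Q^2d(\eta/Q)$ on $\PP^n$ has degree $2t<d_1$ and restricts to zero on $Y$, so it vanishes by the same lemma. The property in the statement is constructible, and we have proved it on a dense subset of $\tilde S$.
\end{proof}

\section*{\S4. Estimate of the codimension}

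We keep (2-1) and put $\bar h(t)=h(t)-h(t-1)$ and $t_1=\lfloor(a-1)/2\rfloor$.

\St{Theorem(4-1)}{Assume that $H$ contains a class which is not balanced.
\begin{itemize}
\item[(1)] If $a\ge8$, then $c\ge\bar h(t_1)$.
\item[(2)] If $a\ge n2^{n+1}$, then $c\ge\bar h(a)-n-m$.
\end{itemize}}

Since $F^mH$ maps onto $Gr^W_{2m}H_\CC$, we can choose $\omega\in F^mH$ which is not balanced. Define $t_0$ as in \S3. A section of $\Omega^m_Y(\log D)$ has constant residues on the curves $D_I$, so $t_0\ge1$. The exact constant comes from the case $t_0=1$.

\St{Proposition(4-1)}{If $t_0=1$, $a\ge3$, and $\alpha$ is closed for general $x$, then $\dim V\le h(a-1)+n+m$.}

First we deduce the theorem from this.

\begin{proof}[Proof of Th.(4-1)]
By Th.(3-1)(1) we have $\dim\fa_{t_1}(\omega)\le h(t_1-1)$. So (1) follows from Th.(2-1).

For (2), note that $a\ge16n$. The function $\bar h$ is the Hilbert function of a quotient of a polynomial ring in $n$ variables. Counting standard monomials and their divisors with multiplicity gives $(i+1)\bar h(i+1)\le(i+n)\bar h(i)$. Hence $\bar h(i)\ge\big(\frac{i+1}{a+1}\big)^{n-1}\bar h(a)$ for $0\le i\le a$. Summing, we get for $-1\le i\le j\le a$
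$$h(j)-h(i)\ge\frac{a}{2n}\Big[\Big(\frac{j+1}a\Big)^n-\Big(\frac{i+1}a\Big)^n\Big]\bar h(a).$$
In particular $h(t_1)\ge\bar h(a)$. We apply Th.(2-1) and Th.(3-1) in four cases.

If $2t_0\ge a$, then $\fa_{t_1}(\omega)=0$ and $c\ge h(t_1)\ge\bar h(a)$.

If $4\le t_0<a/2$, take $t=a-t_0-1$. With $\varphi(y)=(1-y)^n-(1-2y)^n$ we get
$$c\ge h(a-t_0-1)-h(a-2t_0-1)\ge\tfrac a{2n}\varphi(t_0/a)\,\bar h(a).$$
On $[0,1/2]$ the function $\varphi$ first increases and then decreases. Moreover $\frac a{2n}\varphi(4/a)\ge2(1-8/a)^{n-1}\ge1$ and $\frac a{2n}\varphi(1/2)\ge1$. So $c\ge\bar h(a)$.

If $t_0$ is $2$ or $3$, take $t=a-5$. Then
$$c\ge\bar h(a-5)+\bar h(a-6)\ge2\big(1-\tfrac6{a+1}\big)^{n-1}\bar h(a)\ge\bar h(a).$$

If $t_0=1$, suppose $c<\bar h(a)-n-m$. Then $h(a-2)\ge h(t_1)+2n\ge c+2h(1)$, so $\alpha$ is closed. This contradicts Pr.(4-1).
\end{proof}

\begin{proof}[Proof of Pr.(4-1)]
Write $w$ for the linear form $Q$, and put $\Pi=\{w=0\}\subset\PP^n$, $W=Y\cap\Pi$ and $\Sigma=X\cap\Pi$. By (1-3), $W$ is integral and $\Sigma$ is reduced; $\Sigma$ is integral if $m\ge3$. We have $\dim V/V'\le n$, and the elements of $R_a$ vanishing on $\Sigma$ form a space of dimension $h(a-1)+1$. So it suffices to prove
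\begin{equation}\tag{4-1}\dim V'|_\Sigma\le m-1 .\end{equation}

\Step{Step 1: the shape of $\alpha$ and $\chi$}
If $D_J\subset\Pi$, then $\Res_J\eta$ restricts to $w\Res_J\omega=0$ on $Z_J$, and so it vanishes by Lem.(1-1). Hence Lem.(1-3) applies. With $\lambda=e_1^{-1}\dl(w^{e_1}/G_1)$ it gives
$$\alpha=\lambda\wedge\beta+\beta_1,\qquad\beta,\beta_1\text{ trivial}.$$
Since $t_0\ne0$, the divisor $W$ is none of the $D_j$, and $\beta|_W\neq0$.

Take a disc in $T'$ and put $v=\dot F$. By (3-1) we have $\dot\alpha|_X=d\chi$. By (1-2) both sides vanish, and $\dot\alpha=0$ by Lem.(1-1). Thus $\alpha$ is constant on $T'$ and $\chi$ is closed. If a curve $Z_J$ lies in $\Pi$, then so does $D_J$. Taking residues in $w\Omega=w\tilde\alpha+d\tau\wedge w\chi$ then gives $\Res_J(w\chi)=0$. So Lem.(1-3) applies on $X$:
$$\chi=\lambda\wedge\gamma+\gamma_1,\qquad\gamma,\gamma_1\text{ trivial},\quad\deg\gamma=m-2.$$
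Since $\Omega$ has no pole along $\mathcal X\cap\Pi$,
\begin{equation}\tag{4-2}\beta-d\tau\wedge\gamma\ \text{ pulls back to zero on }\mathcal X\cap\Pi .\end{equation}
In particular $\beta|_\Sigma=0$. Write $\beta|_W=-dF\wedge\psi$ along $\Sigma$. Then (4-2) says $\gamma|_\Sigma=v\psi$.

A component of $\Sigma$ on which $\psi=0$ is one of the finitely many divisors along which the fixed form $\beta|_W$ vanishes. At a general point of $T'$ such a component does not move, so every $v\in V'$ vanishes on it. Hence $v|_\Sigma\mapsto\gamma|_\Sigma$ is injective. For $m=2$ this proves (4-1), because $\gamma$ is a constant.

From now on let $m\ge3$. We may assume that some $v_0\in V'$ is non-zero on $\Sigma$. Let $\chi_0,\gamma_0$ be the corresponding forms.

\Step{Step 2: descent to a surface}
Call an index set $K$ {\it active} if $Z_K\not\subset\Pi$ and $\Res_K\chi_0$ has a pole along a component of $\Sigma_K=Z_K\cap\Pi$ that lies in no $Z_j$ with $j\notin K$. The empty set is active. We show that an active $K$ with $q=\dim Z_K\ge3$ can be enlarged by one index.

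The variety $\Sigma_K$ is normal, with isolated singularities. The residue $\gamma'$ of $\Res_K\chi_0$ along it is a non-zero trivial $(q-2)$-form. By (1-2), applied to a general hyperplane section of $\Sigma_K$, the form $\gamma'$ has a polar divisor. If one such divisor lies in only one $Z_j$ with $j\notin K$, then $\Sigma_K$ and $Z_j$ are generically transversal along it by (1-3), and $K\cup\{j\}$ is active.

Otherwise each polar divisor equals some $Z_{K\cup\{i,j\}}$, where $G_i,G_j$ are linear and $w=c_iG_i+c_jG_j$ on $Z_K$ with $c_ic_j\neq0$. Any four or fewer of the remaining linear $G_j$ are independent on $Z_K$, so there is only one such pair $\{i,j\}$. The residue of $\gamma'$ along this divisor is then holomorphic. It vanishes by (1-2) if $q>3$, and by the residue theorem on a hyperplane section if $q=3$. This is a contradiction.

So there is an active $K$ with $|K|=m-2$. For it the constant $\Res_K\gamma_0$ is non-zero. By (3-2) the form $\Res_K\alpha$ is not trivial. By Lem.(1-1) neither is $\Res_K\omega$, and by Lem.(1-2) and (1-2) the latter is not balanced. Choose $I\supset K$ with $|I|=m$ such that $\Res_I\omega$ is not constant.

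We have $D_I\not\subset\Pi$. For otherwise $w$ would be a linear combination of the $G_l$ with $l\in I$, and the iterated residue of $\lambda\wedge\beta+\beta_1$ would be the same at all points of $Z_I$. It follows that $\Pi$ contains none of the curves $Z_{I\setminus\{l\}}$.

\Step{Step 3: a quasi-homogeneous point}
Near $p\in Z_I$, take local equations $y_l$ of the $D_l$, $l\in I$, as coordinates on $X$, and regard $w$ as a function. Write
$$\beta|_X=\iota_\theta\bigwedge_{l\in I}\dl y_l,\qquad\theta=\sum\theta_l\,y_l\partial/\partial y_l .$$
Since $\omega$ has no pole along $\Sigma$, we have $\theta w=fw$ with $f$ holomorphic. The value $\Res_I\omega(p)$ is $f(p)$ plus a constant that depends only on $\alpha$ and $I$. So we can choose $p$ with $f(p)\ne0$. This forces $w(p)=0$. Residues are constant along $T'$, so $p$ stays in the finite set $D_I\cap\Pi$ as $X$ moves. Hence $v(p)=0$ for all $v\in V'$.

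Let $k_l$ be the order of $w$ on the $y_l$-axis. Then $k_l\theta_l(p)=f(p)$. So the linear part of $\theta$ is $f(p)\theta_0$, where $\theta_0=\sum k_l^{-1}y_l\partial/\partial y_l$. Give $y_l$ the weight $1/k_l$. The initial form $w_0$ of $w$ satisfies $\theta_0w_0=w_0$. It therefore has weight $1$ and contains every $y_l^{k_l}$.

For $v\in V'$ let $\gamma(p)$ be the value of $\gamma$ at $p$, viewed as a form in the $\dl y_l$ with constant coefficients. By Step 2, $\gamma_0(p)\neq0$. We claim
\begin{equation}\tag{4-3}\iota_{\theta_0}\gamma(p)=0 .\end{equation}
In the coordinates $(y,F)$ on $Y$ write $\beta=\beta'+dF\wedge\beta''$, where $\beta',\beta''$ do not involve $dF$. The field $\theta$ is tangent to $\Sigma$ and kills $\beta'$ along $X$. So (4-2) shows that the logarithmic $(m-3)$-form $\iota_\theta(\gamma+v\beta'')$ pulls back to zero on $\Sigma$. Take its residues along $\Sigma\cap Z_{K'}$ for $K'\subset I$ with $|K'|=m-3$. These intersections are generically transversal by (1-3), and they pass through $p$. So all coefficients of the form vanish at $p$. Since $v(p)=0$, this is (4-3).

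\Step{Step 4: conclusion}
By (4-3), $\gamma(p)$ is an invariant $(m-2)$-form on the torus $\mathbb T$ of dimension $m-1$ obtained by dividing $\mathbb G_m^I$ by the flow of $\theta_0$. Such forms make up a space of dimension $m-1$.

Blow up $p$ with the weights $1/k_l$. On the normalized strict transform of $\Sigma$, choose a prime divisor $\mathcal E$ that dominates a component $\mathcal E_0$ of $\{w_0=0\}\subset\mathbb T$. The coefficients of $\gamma-\gamma(p)$ vanish at $p$. So $\gamma|_\Sigma$ is regular at the generic point of $\mathcal E$, and $\gamma|_{\mathcal E}$ is the pull-back of $\gamma(p)|_{\mathcal E_0}$.

Every irreducible factor of $w_0$ contains a pure power of each variable. Hence no non-zero invariant vector field on $\mathbb T$ is tangent to $\mathcal E_0$. It follows that $\gamma_0|_{\mathcal E}\ne0$.

If $v|_\Sigma\ne0$, then $\gamma=(v/v_0)\gamma_0$ on $\Sigma$. Both forms are closed, so $\dl(v/v_0)\wedge\gamma_0=0$. Taking the residue along $\mathcal E$ shows that $v/v_0$ has order zero there. Thus $\gamma|_{\mathcal E}\ne0$. So $v\mapsto\gamma|_{\mathcal E}$ embeds $V'|_\Sigma$ in a space of dimension at most $m-1$. This proves (4-1).
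\end{proof}

\Df{Remark(4-1)} The preprint [OA] proves the Eisenbud--Green--Harris conjecture in characteristic zero: a homogeneous ideal containing a regular sequence of degrees $a_i\ge2$ has the Hilbert function of a monomial ideal containing the $x_i^{a_i}$. Granting this, {\it Th.(4-1)(2) holds for all $a\ge2$ when $Y=\PP^n$ and $D$ consists of $s\le n+1$ hyperplanes}, and hence so does Th.(0-1) in that case. Nothing else in this paper uses [OA].

We argue as in [AS3, \S3]. Take coordinates $x_1,\dots,x_{n+1}$ with $G_j=x_j$. The Jacobian ideal $\mathcal J$ is the complete intersection generated by the $x_j\partial_jF$ for $j\le s$ and the $\partial_jF$ for $j>s$. By [AS1, Th.(I)], $\omega$ is given by a polynomial $P$ of degree $a+s-n-1$ with $PV\subset\mathcal J$. Elements of $\mathcal J$ of this degree give trivial forms, so $P\notin\mathcal J$.

By Macaulay duality, $R/(\mathcal J:P)$ is non-zero in degree $n(a-1)-1$. So $c$ is at least the number of divisors of degree $a$ of some monomial of degree $n(a-1)-1$ with all exponents less than $a$. Moving a unit from one exponent to another that is at least as large does not increase this number. The minimum therefore occurs for the exponents $(a-1,\dots,a-1,a-2,0)$. It equals $\binom{a+n-1}{n-1}-2n+1=\bar h(a)-n-m$.

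\section*{\S5. Beilinson's Hodge conjecture}

The notation is again that of \S0.

\St{Theorem(5-1)}{Assume either $a\ge n2^{n+1}$ and $c(S)<\nu$, or $a\ge8$ and $c(S)<\fh(\lfloor(a-1)/2\rfloor)$. Then $H_S$ is spanned by $W_{2m-1}H_S$ and the classes of the trivial symbols.}

\begin{proof}
By Lem.(1-2) we must exclude a class $\xi\in H_S$ with $\Res_I\xi$ non-constant for some $I$.

If $a=d_r$, apply Rem.(2-1) to $F_r$. Then $\bar h(t)=\fh(t)$ for $t<a$ and $\bar h(a)=\fh(a)+1$. Th.(4-1) gives a contradiction.

Otherwise $m\ge3$ and $a=e_m$, and some $j\in I$ has $e_j\ge a$. The class $\Res_j\xi$ on the open part of $Z_j$ is invariant and not balanced. Let only $G_j$ move. This gives (2-1) with $X$, $m-1$, $e_j$ in place of $Y$, $m$, $a$, and with $\bar h=\fh$ and $c\le c(S)$. As $\fh$ is non-decreasing, Th.(4-1) again gives a contradiction.
\end{proof}

\begin{proof}[Proof of Th.(0-1)(1), Hodge version]
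Outside a countable union of proper analytic subsets, the space of Hodge classes is stable under monodromy. It injects into $Gr^W_{2m}$, on which the monodromy is finite. After a finite \'etale base change, which does not alter $c(S)$, all Hodge classes of almost all fibers thus lie in $H_S(m)$. A Hodge class in $W_{2m-1}$ is zero, so Th.(5-1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Th.(0-1)(2)]
Put $\Phi=F_r$ if $a=d_r$, and $\Phi=G_m$ otherwise. Take all other equations general, and set
$$\Phi=wA+\sum_jc_jG_j^{a/e_j}+\sum_ib_iF_i .$$
The sums run over those of $G_1,\dots,G_m$ and $F_1,\dots,F_r$ that differ from $\Phi$. Here $w,A,b_i$ are general forms of degrees $1$, $a-1$, $a-d_i$, and the $c_j$ are general constants.

For fixed $w$, the base locus of this linear system is a finite transversal intersection of $\{w=0\}$ with $n-1$ of the other hypersurfaces. At these points $A\,dw$ is independent of the differentials of those $n-1$ equations. By Bertini's theorem the tuple lies in $B$. Let $S$ be a sufficiently small open subset of the space of all the parameters.

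Let $Y$ be defined by the $F_i\ne\Phi$. The variations of $\Phi$ span
$$wR_{a-1}+AR_1+\sum_j\CC\, G_j^{a/e_j}\subset R_a .$$
The $\dim Y-1$ powers in this sum have no common zero on $Y\cap\{w=A=0\}$, so they are independent modulo $(w,A)$. The space thus has dimension $h(a-1)+n+\dim Y-1$, and its codimension is $\nu$. Hence $c(S)\le\nu$.

Put $c_m=-1$ if $\Phi=G_m$, and let $u_j=-c_jG_j^{a/e_j}/(c_mG_m^{a/e_m})$ for $j<m$. These are units on $U$, and $\sum u_j=1$ on $U\cap\{w=0\}$. The symbol $\{u_1,\dots,u_{m-1}\}$ vanishes in the motivic cohomology of $\{\sum u_j=1\}\subset\mathbb G_m^{m-1}$ by [C1]. So
$$\{w^{e_m}/G_m,\,u_1,\dots,u_{m-1}\}$$
has zero boundary along $w=0$, and it extends to $CH^m(U,m)$. Its residue at a point of $Z_1\cap\dots\cap Z_m$ is a fixed non-zero multiple of the order of $w^{e_m}/G_m$ on the curve $Z_1\cap\dots\cap Z_{m-1}$. This order is $a-1$ where $w=0$ and $-1$ where $A=0$. So the class is not balanced, and we obtain a non-trivial Hodge class and a non-trivial Tate class on every fiber. By (1), $c(S)=\nu$.
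\end{proof}

For Th.(0-2) we need a lemma that serves both versions. Let $\Lambda=\QQ$ in the Hodge version and $\Lambda=\QQ_\ell$ in the Tate version. In the Hodge version the argument is essentially that of [C2].

\St{Lemma(5-1)}{Let $m=2$. Let $P^\circ\subset\PP^n$ be the complement of a hypersurface, with $\emptyset\ne U':=X\cap P^\circ\subset U$. Let $\xi$ be a Hodge (resp.\ Tate) class on $U$ such that $\xi|_{U'}$ comes from a Hodge (resp.\ Tate) class $\xi'\in H^2(P^\circ,\Lambda(2))$. Then $\xi$ lies in the image of $ch$.}

\begin{proof}
By a transfer argument we may replace $k$ by a finite extension. For a smooth geometrically connected variety $N$, the Hodge (resp.\ Tate) classes in $H^1(N,\Lambda(1))$ form the space $(\mathcal O^*(N)/k^*)\otimes\Lambda$ ([J, 5.13 and 5.15]). So the residues of $\xi'$ along the boundary components $E_i$ of $P^\circ$ are given by elements $f_i\in k(E_i)^*\otimes\Lambda$ with $\sum\operatorname{div}f_i=0$.

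Since $CH^2(\PP^n,1)=k^*$, we can change one $f_i$ by a constant so that $\sum(E_i,f_i)$ is the boundary of an element of $CH^2(P^\circ,2)\otimes\Lambda$. A class in $H^2(P^\circ)$ is determined by its residues, so this element has class $\xi'$. Its restriction $z$ to $U'$ satisfies $ch(z)=\xi|_{U'}$.

Let $C_i$ be the components of $U\setminus U'$. The class $ch(z)$ has no residue along them. So the boundary of $z$ is $\sum(C_i,c_i)$ with constants $c_i\in k^*\otimes\Lambda$. Let $N_0\subset\operatorname{Pic}(U)\otimes\QQ$ be the span of the $C_i$. Since $\operatorname{Pic}^0(X)=0$, the kernel of $H^2(U,\Lambda(2))\to H^2(U',\Lambda(2))$ is $N_0\otimes\Lambda(1)$.

We work in the derived category of mixed Hodge structures (resp.\ of continuous Galois modules). Let $\mathcal C$ be the cone of
$$\tau_{\ge2}R\Gamma(U,\Lambda(2))\to\tau_{\ge2}R\Gamma(U',\Lambda(2)).$$
Its lowest cohomology is $N_0\otimes\Lambda(1)$, in degree $1$. Hence
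$$N_0\otimes k^*\otimes\Lambda\subset\operatorname{Ext}^1(\Lambda,N_0\otimes\Lambda(1))\subset\operatorname{Hom}(\Lambda,\mathcal C[2]).$$
The Chern class in absolute cohomology is compatible with localization. So the boundary of $ch(z)$ in the last group is $\sum[C_i]\otimes c_i$. It vanishes, because $ch(z)$ lifts to $\xi$.

Therefore $\sum(C_i,c_i)$ is the boundary of a combination of symbols $\{u,c'\}$ with $u\in\mathcal O^*(U')$ and $c'\in k^*$. These symbols have class zero. After subtracting them, $z$ extends to $U$. The class of the extension differs from $\xi$ by a Hodge (resp.\ Tate) class in $N_0\otimes\Lambda(1)$, and such a class is zero.
\end{proof}

\begin{proof}[Proof of Th.(0-2), Hodge version]
For $x$ in a dense open subset $S_0\subset S_\CC$, Th.(3-2) provides equations of the fiber and a form $Q$. Let $P^\circ$ be the complement of $\{QG_1\cdots G_s=0\}$ and let $U'=X\cap P^\circ$. We claim:
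\begin{itemize}
\item[$(a)$] The map $H^2(P^\circ)\to H^2(U')$ is injective.
\item[$(b)$] The image of $H_S$ in $H^2(U')/H^2(P^\circ)$ lies in the image of $H^2(X)$.
\end{itemize}
The space $H^2(P^\circ)$ has only the types $(2,1)$, $(1,2)$ and $(2,2)$. So a non-zero kernel in $(a)$ would contain a non-zero logarithmic $2$-form. Such a form lies in $Q^{-1}H^0(\Omega^2(\log D_\PP)(t))$, and it cannot restrict to zero on $X$ by Lem.(1-1). This proves $(a)$. By Th.(3-2) the image in $(b)$ has $F^2=0$, so it is pure of weight $2$. It is thus the image of $W_2H_S$, which comes from $H^2(X)$. This proves $(b)$.

As before we may assume that the Hodge classes of almost all fibers lie in $H_S(2)$. Let $\xi$ be such a class. By $(b)$ and weights, $\xi|_{U'}$ comes from $H^2(P^\circ)$. By $(a)$ it comes from a Hodge class. Now apply Lem.(5-1).
\end{proof}

Together with [AS1, Th.(5-1)] this has a consequence for $K_1$ of surfaces.

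\St{Corollary(5-1)}{Under the hypotheses of Th.(0-2), with $k=\CC$, the regulator $CH^2(X,1)\otimes\QQ\to H^3_{\mathcal D}(X,\QQ(2))$ is injective on the image of $CH^1(Z,1)\otimes\QQ$ for almost all fibers.}

\section*{\S6. Beilinson's Tate conjecture}

Let $k\subset\CC$ be a number field. As in [AS1, \S4], we pass from monodromy to Galois groups by Hilbert's irreducibility theorem.

\St{Lemma(6-1)}{For almost all fibers, every Tate class lies in $H_S\otimes\QQ_\ell(m)$.}

\begin{proof}
(Cf.\ [Se, 10.6].) The image $\mathcal G$ of the arithmetic fundamental group of $S$ in $GL(H^m_{et}(U_{\bar x},\QQ_\ell(m)))$ is a compact $\ell$-adic Lie group. Its Frattini subgroup is open, and it defines a connected finite \'etale cover $S'\to S$. Outside a thin subset of $\PP^N(k)$, the fiber of $S'\to\PP^N$ is a single reduced point of full degree. For $x$ over such a point, the Galois group of $k(x)$ maps onto the Frattini quotient of $\mathcal G$, and hence onto $\mathcal G$. A Tate class at $x$ is then fixed by the geometric monodromy. The comparison with Betti cohomology gives the lemma.
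\end{proof}

\begin{proof}[Proof of Th.(0-1)(1), Tate version]
By Lem.(6-1) and Th.(5-1), a Tate class differs from a combination of the classes of trivial symbols by a Tate class in $W_{2m-1}$. The latter vanishes because of the weights of Frobenius.
\end{proof}

\begin{proof}[Proof of Th.(0-2), Tate version]
The points of $S(\bar k)$ outside $S_0$ are not Zariski dense. We add their images to the thin set of Lem.(6-1). For each remaining $x$ there is a complex hypersurface, containing $Z$ but not $X$, whose complement $P^\circ$ satisfies $(a)$ and $(b)$ of \S5.

The hypersurfaces of that degree containing $Z$ form a projective space over $\bar k$. The two properties are constant on the strata of a stratification of this space defined over $\bar k$. So we may take $P^\circ$ to be defined over a finite extension of $k(x)$.

Let $\xi$ be a Tate class. By Lem.(6-1) and $(b)$, its image in $H^2(U')/H^2(P^\circ)$ lies in a quotient of $H^2(X)$. This image vanishes because of weights. By $(a)$, $\xi|_{U'}$ comes from a Tate class on $P^\circ$. Lem.(5-1) and a transfer back to $k(x)$ complete the proof.
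\end{proof}

\end{document}
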